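\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}

\title{A short proof that the Boolean lattice can be almost tiled\\ with copies of a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite poset with a unique maximal and a unique minimal element. Tomon proved that the Boolean lattice $2^{[n]}$ contains disjoint copies of $P$ that miss only a bounded number of elements, the bound depending on $P$ alone.

We give a short proof of this theorem, in which the only result quoted is Hall's marriage theorem. For large $n$, the proof leaves fewer than $|P|$ elements uncovered. Hence it also reproves the theorem of Gruslys, Leader and Tomon that a perfect tiling exists when $|P|$ is a power of $2$.
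\end{abstract}

\section{Introduction}

We write $2^{[n]}$ for the \emph{Boolean lattice}, the family of all subsets of $[n]=\{1,\dots,n\}$ under inclusion. All posets in this paper are finite. By a \emph{copy} of a poset $P$ we mean an induced subposet isomorphic to $P$. We are interested in how much of $2^{[n]}$ can be covered by disjoint copies of a fixed poset.

The question was first studied for chains. Lonc \cite{lonc} proved the following theorem, which answers questions of Sands \cite{sands} and Griggs \cite{griggs}. Later, Tomon \cite{chains} showed that it holds as soon as $n$ is at least a suitable constant times $h^2$.

\begin{theorem}[\cite{lonc}]\label{chainthm}
For every $h$ and all sufficiently large $n$, there is a partition of $2^{[n]}$ into chains, all of which have size $h$ with at most one exception.
\end{theorem}

Lonc also conjectured a characterization of the posets that tile a Boolean lattice perfectly. Gruslys, Leader and Tomon \cite{GLT} confirmed it, building on a method of Gruslys, Leader and Tan \cite{GLTan} for tiling product sets.

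\begin{theorem}[\cite{GLT}]\label{perfectthm}
Suppose that $P$ has a unique maximal and a unique minimal element, and that $|P|$ is a power of $2$. Then $2^{[n]}$ has a partition into copies of $P$ for all sufficiently large $n$.
\end{theorem}

Tomon \cite{almost} showed that dropping the condition on $|P|$ costs only a bounded number of elements. His theorem is the subject of this paper.

\begin{customthm}{A}[\cite{almost}]\label{mainthm}
For every poset $P$ with a unique maximal and a unique minimal element, there is a constant $c=c(P)$ with the following property. For every positive integer $n$, one can remove at most $c$ elements from $2^{[n]}$ so that the rest has a partition into copies of $P$.
\end{customthm}

The proof in \cite{almost} has three layers. The Boolean lattice is cut into grids (products of chains) by a strengthening of Theorem \ref{chainthm}, these grids are tiled with a fixed smaller grid, and the smaller grid is tiled with $P$ by the method of \cite{GLT}. In a later paper, Tomon \cite[Section 2]{packing} found a much shorter way to tile a grid with $P$. Substituting it for the last layer gives the simplest proof of Theorem \ref{mainthm} that we know of in the literature, but the first two layers remain. The main result of \cite{packing}, proved by a considerably longer absorption argument, is that for an arbitrary poset $P$ and large $n$, disjoint copies of $P$ can cover all but at most $|P|-1$ elements of $2^{[n]}\setminus\{\emptyset,[n]\}$.

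Our contribution is a direct proof of Theorem \ref{mainthm} that needs no chain partitions, no tilings of grids, and nothing from \cite{GLT}. It gives the following more precise statement, which also contains Theorem \ref{perfectthm}.

\begin{theorem}\label{sharpthm}
Let $P$ be a poset of size $p$ with a unique maximal and a unique minimal element, and let $n\geq 2^{p^2+7p}$. Then there is a set $S\subset 2^{[n]}$ with $|S|<p$ such that $2^{[n]}\setminus S$ has a partition into copies of $P$.
\end{theorem}

Section \ref{prelim} fixes notation, records two standard facts and describes the plan. Section \ref{absorbing} shows how a tiling can take in $p$ additional elements, and Section \ref{distributing} uses this to prove Theorem \ref{sharpthm}. In Section \ref{conclusion}, we deduce Theorems \ref{mainthm} and \ref{perfectthm} and make some remarks.

\section{Preliminaries}\label{prelim}

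\subsection{Products and tileable sets}

From now on, $P$ is a poset of size $p$ with a unique maximal and a unique minimal element. As $P$ is finite, these are its greatest and least elements. The case $p=1$ is trivial, so we assume that $p\geq 2$.

Products of posets are ordered coordinatewise, and we identify $2^{[n]}$ with $\{0,1\}^n$. Call a poset \emph{tileable} if it has a partition into copies of $P$. A product with a tileable factor is tileable, since it is a disjoint union of copies of that factor.

Send the least element of $P$ to $\emptyset$, and every other element $a$ to $\{b\in P: b\leq a\}$. This embeds $P$ in its own power set, with the greatest element going to the full set. So we may, and do, regard $P$ as a subposet of
$$B=\{0,1\}^p$$
that contains the least and the greatest element of $B$. In particular, $\{0,1\}^{2p}$ contains a copy of $P\times P$.

\subsection{Two standard facts}

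The first fact is the existence of a Gray code.

\begin{lemma}\label{gray}
The elements of a product $X_1\times\dots\times X_s$ of nonempty finite sets can be listed, each once, so that consecutive elements differ in exactly one coordinate.
\end{lemma}

\begin{proof}
Use induction on $s$, the case $s=1$ being trivial. Take the values of the last coordinate in turn, and for each of them run through the list for $X_1\times\dots\times X_{s-1}$, going forwards and backwards alternately.
\end{proof}

The second follows from Hall's theorem \cite{hall}: a finite bipartite graph has a matching covering its vertex class $U$ if every $W\subset U$ has at least $|W|$ neighbours.

\begin{lemma}\label{matching}
Let $\Delta\geq 1$. Suppose that in a finite bipartite graph with classes $U$ and $V$, all degrees in $U$ are at least $\Delta$ and all degrees in $V$ are at most $\Delta$. Then some matching covers $U$.
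\end{lemma}

\begin{proof}
At least $\Delta|W|$ edges leave a set $W\subset U$, and each neighbour of $W$ receives at most $\Delta$ of them.
\end{proof}

\subsection{Outline of the proof}

Write $2^{[n]}=Q\times B^m$, where $Q$ is a cube of bounded dimension. An element is easy to cover if one of its last $m$ coordinates lies in $P$, and these elements split into tileable boxes. The remaining elements form the product $Q\times(B\setminus P)^m$. We cut a Gray code of this product into groups of $p$ consecutive elements. The members of a group agree in almost all coordinates, and because of this the group can be absorbed by any one of about $m$ boxes. Each of these boxes is a candidate for only boundedly many groups, so Hall's theorem gives every group a box of its own.

Several ingredients come from earlier work. The switch in Lemma \ref{switch}, where extreme elements of some tiles are replaced and the released elements form a new tile, is Tomon's \cite[Section 4]{almost}, \cite[Section 2]{packing}. The choice between moving maxima and moving minima in Lemma \ref{absorb} follows \cite[Section 3]{almost}. Splitting a power according to which coordinates lie in a tile is used in \cite{GLT,GL}, and Gruslys and Letzter \cite{GL} cut Hamilton paths of the cube into equal pieces. Matching uncovered elements to absorbers, and correcting divisibility along a Gray code, both occur in \cite[Section 3]{packing}. The new observation is that the boxes of the obvious partial tiling are already absorbers, and that there are enough of them.

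\section{Absorbing $p$ elements}\label{absorbing}

We begin with the smallest configuration that can take in $p$ new elements.

\begin{lemma}\label{switch}
In any poset, let $A$ be a copy of $P\times P$ and let $G$ be a set of $p$ elements outside $A$. Suppose that every element of $G$ is above every element of $A$, or that every element of $G$ is below every element of $A$. Then $A\cup G$ is tileable.
\end{lemma}

\begin{proof}
Identify $A$ with $P\times P$ and write $G=\{g_a:a\in P\}$. Let $e$ be the greatest element of $P$ in the first case, and the least element in the second. For every $a\in P$, replacing $(a,e)$ by $g_a$ in $\{a\}\times P$ gives another copy of $P$. These $p$ copies are disjoint, and they cover all of $A\cup G$ except $P\times\{e\}$, which is itself a copy of $P$.
\end{proof}

Next, we find this configuration inside a product.

\begin{lemma}\label{absorb}
Let $Q=\{0,1\}^k$, and let $D$ be a tileable subposet of a poset $Y$. Suppose that $D$ has a least element $u$ and a greatest element $v$, and put $\overline{D}=\{y\in Y:u\leq y\leq v\}$. Let $G\subset Q\times(\overline{D}\setminus D)$ be a set of $p$ elements such that at least $4p$ of the $k$ coordinates of $Q$ are constant on $G$. Then $(Q\times D)\cup G$ is tileable.
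\end{lemma}

\begin{proof}
There is a set $K$ of $2p$ coordinates of $Q$ such that either all of them equal $1$ throughout $G$, or all of them equal $0$ throughout $G$.

In the first case, the elements of $Q$ that are $0$ outside $K$ form a copy of $\{0,1\}^{2p}$. Choose a copy $A$ of $P\times P$ among them, and put $w=u$. Then every element of $G$ is above every element of $A\times\{w\}$. In the second case, choose $A$ among the elements of $Q$ that are $1$ outside $K$, and put $w=v$. Then every element of $G$ is below every element of $A\times\{w\}$.

In both cases, $(Q\times D)\cup G$ is the disjoint union of
$$(A\times\{w\})\cup G,\qquad A\times(D\setminus\{w\})\qquad\text{and}\qquad (Q\setminus A)\times D.$$
The first set is tileable by Lemma \ref{switch}. The second has the tileable factor $A\cong P\times P$, and the third has the tileable factor $D$.
\end{proof}

\section{Distributing the uncovered elements}\label{distributing}

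\begin{proof}[Proof of Theorem \ref{sharpthm}]
Write $n=k+pm$ with $5p\leq k<6p$. Put $Q=\{0,1\}^k$ and $R=B\setminus P$, and identify $2^{[n]}$ with $Q\times B^m$.

A \emph{cell} is a set $D=Z_1\times\dots\times Z_m\subset B^m$ in which each $Z_j$ is either $P$ or a one-element subset of $R$. Its \emph{rank} is the number of factors equal to $P$. The cells partition $B^m$. Those of rank $0$ are the single points of $R^m$, and all the others are tileable. Hence $2^{[n]}$ is the disjoint union of the set
$$L=Q\times R^m$$
and the tileable sets $Q\times D$, where $D$ runs over the cells of positive rank.

Every cell $D$ has a least and a greatest element. Since $P$ contains the least and the greatest element of $B$, the interval $\overline{D}$ of $B^m$ between them is obtained from $D$ by replacing each factor $P$ with $B$.

View $L=\{0,1\}^k\times R^m$ as a product of $k+m$ sets, and list its elements as in Lemma \ref{gray}. Cut the list into \emph{groups} of $p$ consecutive elements, leaving a set $S$ of fewer than $p$ elements at the end. We pass through a group in $p-1$ steps, each of which changes one coordinate, so
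\begin{equation}\label{constant}
\text{on each group, all but at most $p-1$ of the $k+m$ coordinates are constant.}
\end{equation}

\begin{claim}\label{assign}
The groups $G$ can be assigned distinct cells $D_G$ of rank $p$ so that $G\subset Q\times\overline{D_G}$.
\end{claim}

\begin{proof}
Form a bipartite graph by joining a group $G$ to a cell $D$ of rank $p$ whenever $G\subset Q\times\overline{D}$. The groups are disjoint, so the degree of a cell is at most $|Q\times\overline{D}|=2^{k+p^2}$.

Now fix a group $G$. By \eqref{constant}, there is a set $J\subset[m]$ of size $p-1$ such that for each $j\in[m]\setminus J$, the $j$-th coordinate of $R^m$ has a constant value $y_j$ on $G$. For any $i\in[m]\setminus J$, the group $G$ is joined to the cell with $Z_j=P$ for $j\in J\cup\{i\}$ and $Z_j=\{y_j\}$ otherwise. So the degree of $G$ is at least $m-p+1$. As $m>n/p-6$ and $n/p\geq 2^{p^2+6p}$, we have
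$$m-p+1>2^{p^2+6p}-p-5\geq 2^{p^2+6p-1}\geq 2^{k+p^2}.$$
The claim follows from Lemma \ref{matching} with $\Delta=2^{k+p^2}$.
\end{proof}

Let $G$ be a group. The cell $D_G$ is disjoint from $R^m$, so $G\subset Q\times(\overline{D_G}\setminus D_G)$. By \eqref{constant}, at least $k-p+1>4p$ coordinates of $Q$ are constant on $G$. Therefore $(Q\times D_G)\cup G$ is tileable by Lemma \ref{absorb}. These sets, together with the sets $Q\times D$ for the unassigned cells $D$ of positive rank, partition $2^{[n]}\setminus S$ into tileable sets.
\end{proof}

\section{Conclusion}\label{conclusion}

The main theorem now follows at once.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $n_0=2^{p^2+7p}$ and $c=2^{n_0}$. If $n\geq n_0$, Theorem \ref{sharpthm} removes fewer than $p\leq c$ elements. If $n<n_0$, remove all $2^n<c$ elements.
\end{proof}

In Theorem \ref{sharpthm}, the size of $S$ must be the remainder of $2^n$ modulo $p$, so no packing leaves fewer elements uncovered. If $p$ is a power of $2$, then $S$ is empty, which proves Theorem \ref{perfectthm}. Taking $P$ to be a chain gives the case of Theorem \ref{chainthm} in which $h$ is a power of $2$, the original conjecture of Sands.

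The argument also applies to $H^n$, where $H$ is any poset with a least element $0$ and a greatest element $1\neq 0$. Take $B=H^p\supset\{0,1\}^p\supset P$ and $Q=H^k$. In Lemma \ref{absorb}, there is a set $K$ of $2p$ constant coordinates whose values $h_i$ either all differ from $0$ or all differ from $1$. In the first case, choose $A$ in the cube whose factors are $\{0,h_i\}$ for $i\in K$ and $\{0\}$ elsewhere; the second case is dual. In Claim \ref{assign}, take $\Delta=|H|^{k+p^2}$. Nothing else changes, so for large $n$, disjoint copies of $P$ cover all but fewer than $p$ elements of $H^n$. A proof of a bounded remainder for every connected $H$ is sketched in \cite[Theorem B]{almost}.

Finally, we mention two respects in which \cite{packing} goes further. It treats posets without a least or greatest element, which our argument does not. Also, when $p$ is a power of $2$, it gives a perfect tiling already for some $n=O(p^8)$, whereas our threshold is exponential in $p^2$.

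\begin{thebibliography}{99}

\bibitem{griggs}
J. R. Griggs, \emph{Problems on chain partitions}, Discrete Math. 72 (1988), 157--162.

\bibitem{GLTan}
V. Gruslys, I. Leader, T. S. Tan, \emph{Tiling with arbitrary tiles}, Proc. London Math. Soc. 112 (2016), 1019--1039.

\bibitem{GLT}
V. Gruslys, I. Leader, I. Tomon, \emph{Partitioning the Boolean lattice into copies of a poset}, J. Combin. Theory Ser. A 161 (2019), 81--98; arXiv:1609.02520.

\bibitem{GL}
V. Gruslys, S. Letzter, \emph{Almost partitioning the hypercube into copies of a graph}, arXiv:1612.04603.

\bibitem{hall}
P. Hall, \emph{On representatives of subsets}, J. London Math. Soc. 10 (1935), 26--30.

\bibitem{lonc}
Z. Lonc, \emph{Proof of a conjecture on partitions of a Boolean lattice}, Order 8 (1991), 17--27.

\bibitem{sands}
B. Sands, Problem session, Colloquium on Ordered Sets, Szeged, 1985.

\bibitem{chains}
I. Tomon, \emph{Improved bounds on the partitioning of the Boolean lattice into chains of equal size}, Discrete Math. 339 (2016), 333--343.

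\bibitem{almost}
I. Tomon, \emph{Almost tiling of the Boolean lattice with copies of a poset}, Electron. J. Combin. 25(1) (2018), P1.38; arXiv:1611.06842.

\bibitem{packing}
I. Tomon, \emph{Packing the Boolean lattice with copies of a poset}, J. London Math. Soc. 101(2) (2020), 589--611; arXiv:1804.06162.

\end{thebibliography}

\end{document}
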